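\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\ot}{\otimes}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\OG}{\mathcal{O}(SU_q(N))}
\newcommand{\CG}{C(SU_q(N))}
\newcommand{\OP}{\mathcal{O}(\mathbb{C}P_q^\ell)}
\newcommand{\CP}{C(\mathbb{C}P_q^\ell)}
\newcommand{\LP}{\Lip_{D_q}(\mathbb{C}P_q^\ell)}
\newcommand{\U}[1]{\mathcal{U}_q(\mathfrak{su}(#1))}
\newcommand{\LB}{\mathcal{L}}
\renewcommand{\leq}{\leqslant}
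\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Quantum projective spaces as spectral metric spaces]{A short proof that quantum projective spaces are spectral metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; 58B32, 46L30}
\keywords{Quantum metric spaces, Quantum projective spaces, Spectral triples, Berezin transform}

\begin{abstract}
Mikkelsen and Kaad proved that the Connes metric of the D'Andrea--D\k{a}browski spectral triple induces the weak-$*$ topology on the states of quantum projective space. We give a short proof of their theorem, covering every dimension, every twist and the full Lipschitz algebra. The analysis on the quantized interval, on which the original argument rests, is replaced by an identity comparing the vector states of a lowest weight vector and of its image under a raising operator.
\end{abstract}

\maketitle
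\tableofcontents

\section{Introduction}

Quantum projective spaces are among the few places where quantum groups and Connes' noncommutative geometry are known to fit together well. D'Andrea and D\k{a}browski \cite{DD} equipped them with equivariant Dolbeault--Dirac spectral triples, one for each twisting line bundle, extending the construction of D\k{a}browski and Sitarz for the Podle\'s sphere \cite{DS}. A spectral triple determines a distance between states \cite{Con}, and Rieffel's theory of compact quantum metric spaces \cite{Rie98} asks that this distance induce the weak-$*$ topology. Aguilar and Kaad verified this for the Podle\'s sphere \cite{AK}. The general case is the main theorem of Mikkelsen and Kaad \cite{MK}:
\medskip

\emph{For every $q \in (0,1)$, every dimension $\ell \geq 1$ and every twist $M \in \mathbb{Z}$, the D'Andrea--D\k{a}browski spectral triple makes quantum projective space a spectral metric space.}
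\medskip

The distance is here computed from the whole Lipschitz algebra, which gives a stronger statement than the one for the coordinate algebra. Later work has carried these quantum metrics to the Vaksman--Soibelman spheres \cite{Kaa} and has established Gromov--Hausdorff continuity in $q$ for a closely related seminorm \cite{KK}. The purpose of this paper is to give a simpler proof of the theorem in its strong form.

The proof in \cite{MK} uses a sequence of states $h_k$ tending to the counit $\epsilon$. Convolution with $h_k$ has finite rank, and by equivariance it approximates the identity to within the Connes distance from $h_k$ to $\epsilon$. The difficulty is to show that this distance tends to zero. Mikkelsen and Kaad construct a conditional expectation, identify its range with the continuous functions on the quantized interval $\{q^{2m} \mid m \geq 0\} \cup \{0\}$, and prove that this interval is itself a compact quantum metric space. For the last step they differentiate spectral projections, following \cite{AK}, and express the gradient of an arbitrary Lipschitz function by difference quotients. The quantized interval also enters the arguments of \cite{KK}.

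We keep the states $h_k$ and bypass all of this analysis by proving directly that
\begin{equation}\label{eq:intro}
|h_k(x) - h_{k+1}(x)| \leq q^{k+\ell-1/2} \cdot \| [D_q,x] \| .
\end{equation}
The state $h_{k+1}$ is the vector state of a lowest weight vector $\xi$, and $h_k$ is a convex combination of the vector states of $\xi$ and $E_\ell(\xi)$, where $E_\ell$ is a raising operator. One application of the Leibniz rule compares these two states (Lemma \ref{l:key}). It then remains to sum a geometric series. Moreover, \eqref{eq:intro} is needed only for $x$ in the coordinate algebra, because the slices of a Lipschitz element which occur in the equivariance argument lie in that algebra automatically. Thus every derivative we compute is the derivative of a polynomial.

Several ideas are borrowed. The states $h_k$, the convolution maps and the slicing argument (Lemmas \ref{l:finite} and \ref{l:slice} and Proposition \ref{p:approx}) follow \cite{MK}, which adapts \cite{AKKa}; the model is Rieffel's use of the Berezin transform \cite{Rie04}. We include proofs of these steps. Lipschitz elements were approximated by polynomials in \cite{AKKb} in the case of the Podle\'s sphere. Adding up distances between neighbouring states along a ladder is familiar from the Moyal plane \cite{CDMW} and the fuzzy sphere \cite{DLV}. What is new here is the proof of \eqref{eq:intro} and its use in place of the quantized interval. The only results we take from the literature are the standard facts on quantum $SU(N)$ listed in Section \ref{s:prelim} and the existence of the spectral triple, Theorem \ref{t:dd}.

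\section{Preliminaries}\label{s:prelim}

We fix $q \in (0,1)$ and integers $\ell \geq 1$ and $M$, and put $N := \ell+1$ and $\inn{n} := \{1,\ldots,n\}$, with $\inn{0} := \emptyset$. Inner products are linear in the second variable. Our conventions are those of \cite{MK}.

\subsection{Spectral metric spaces}

Let $(\mathcal{A},H,D)$ be a unital spectral triple, where $\mathcal{A}$ is dense in the unital $C^*$-algebra $A$. The \emph{Lipschitz algebra} $\Lip_D(A) \supseteq \mathcal{A}$ consists of all $x \in A$ for which the form
\[
(\xi,\zeta) \mapsto \inn{D\xi, x\zeta} - \inn{\xi, xD\zeta}, \qquad \xi,\zeta \in \operatorname{Dom}(D),
\]
is bounded. We write $[D,x]$ for the bounded operator representing this form and put $L(x) := \|[D,x]\|$. The \emph{Connes metric} on the states of $A$ is
\[
\mk(\mu,\nu) := \sup\big\{ |\mu(x) - \nu(x)| \mid x \in \Lip_D(A), \ L(x) \leq 1 \big\} .
\]

\begin{dfn}
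The triple $(\Lip_D(A),H,D)$ is a \emph{spectral metric space} if $\mk$ metrizes the weak-$*$ topology.
\end{dfn}

\subsection{Quantum $SU(N)$}

The algebraic facts in this subsection can be found in \cite[Chapters 6, 9 and 11]{KS}. The Hopf $*$-algebra $\OG$ is generated by the entries of a unitary matrix $(u_{ij})_{i,j \in \inn{N}}$, with $\Delta(u_{ij}) = \sum_k u_{ik} \ot u_{kj}$ and $\epsilon(u_{ij}) = \delta_{ij}$. We compute only with the last row $z_j := u_{Nj}$ and the last column $v_j := u_{jN}$. Note that $v_N = z_N$. For $j < N$ we have
\begin{equation}\label{eq:comm}
z_j z_N = q z_N z_j, \qquad z_j^* z_N = q z_N z_j^*, \qquad v_j z_N = q z_N v_j,
\end{equation}
and furthermore
\begin{equation}\label{eq:unit}
\sum_{j=1}^N z_j z_j^* = \sum_{j=1}^N q^{2(N-j)} z_j^* z_j = \sum_{j=1}^N q^{2(j-N)} v_j v_j^* = 1 .
\end{equation}

Both $\Delta$ and $\epsilon$ extend to the universal $C^*$-completion $\CG$. The Haar state $h$ satisfies $(h \ot 1)\Delta(a) = h(a)1 = (1 \ot h)\Delta(a)$ and is faithful on $\CG$, see \cite[Theorem 1.1]{Nag}. Hence $\CG$ acts faithfully on the completion $L^2(SU_q(N))$ of $\OG$ with respect to $\inn{a,b} := h(a^*b)$. The Hilbert space norm is written $\|\cdot\|_2$. The modular automorphism $\theta$ of $\OG$ satisfies
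\begin{equation}\label{eq:mod}
h(ab) = h(b\,\theta(a)) \qquad \text{for all } a,b \in \OG,
\end{equation}
and it multiplies each $u_{ij}$ and each $u_{ij}^*$ by a strictly positive scalar. By the Peter--Weyl theorem, $\OG$ is an orthogonal direct sum of finite dimensional subspaces $\mathcal{C}(\alpha)$ with $\Delta(\mathcal{C}(\alpha)) \subseteq \mathcal{C}(\alpha) \ot \mathcal{C}(\alpha)$.

The Hopf $*$-algebra $\U{N}$ has generators $E_r$, $F_r = E_r^*$, $K_r = K_r^*$ and $K_r^{-1}$ for $r \in \inn{\ell}$. Those with $r < \ell$ generate the Hopf $*$-subalgebra $\U{\ell}$. Among the relations are
\begin{equation}\label{eq:sl2}
K_r E_r = q E_r K_r, \qquad E_r F_r - F_r E_r = \frac{K_r^2 - K_r^{-2}}{q - q^{-1}} .
\end{equation}
The dual pairing of the two Hopf $*$-algebras gives a left action $d_\eta := (\inn{S^{-1}(\eta),\cdot} \ot 1)\Delta$ of $\U{N}$ on $\OG$. By coassociativity and the invariance of $h$,
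\begin{equation}\label{eq:inv}
\Delta \circ d_\eta = (d_\eta \ot 1) \circ \Delta, \qquad h \circ d_\eta = \epsilon(\eta) h .
\end{equation}
We abbreviate $d_{E_r}$, $d_{F_r}$, $d_{K_r}$ to $E_r$, $F_r$, $K_r$. Then $K_r$ is an algebra automorphism and
\begin{equation}\label{eq:leib}
\begin{gathered}
X(ab) = X(a) K_r^{-1}(b) + K_r(a) X(b) \qquad \text{for } X \in \{E_r,F_r\}, \\
E_r(a^*) = -q^{-1} F_r(a)^*, \qquad K_r(a^*) = K_r^{-1}(a)^* .
\end{gathered}
\end{equation}
On the generators we have
\begin{equation}\label{eq:gen}
\begin{gathered}
E_r(u_{ij}) = -q^{-1}\delta_{i,r+1} u_{rj}, \qquad F_r(u_{ij}) = -q \delta_{ir} u_{r+1,j}, \\
K_r(u_{ij}) = q^{(\delta_{ir} - \delta_{i,r+1})/2} u_{ij} .
\end{gathered}
\end{equation}
Finally, recall that
\begin{equation}\label{eq:adj}
\inn{a, E_r(b)} = \inn{F_r(a), b} \qquad \text{for all } a,b \in \OG .
\end{equation}
Indeed, $K_r$ is symmetric because it preserves $h$, and applying $h \circ E_r = 0$ to $K_r(a)^* b$ gives $\inn{a,E_r(b)} = q^{-1}\inn{K_r^{-1} F_r K_r(a), b} = \inn{F_r(a),b}$.

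\subsection{Quantum projective spaces and line bundles}

The coordinate algebra $\OP$ is the unital algebra generated by the elements $z_i z_j^*$, $i,j \in \inn{N}$. It is a $*$-algebra and $\Delta(\OP) \subseteq \OP \ot \OG$. Its closure $\CP$ in $\CG$ is \emph{quantum projective space}. For $n \in \mathbb{Z}$, let $\LB_n$ be the space of all $\xi \in \OG$ such that
\[
K_\ell(\xi) = q^{-n/2}\xi \qquad \text{and} \qquad E_r(\xi) = F_r(\xi) = 0, \quad K_r(\xi) = \xi \quad \text{for } r < \ell .
\]
By \eqref{eq:leib} and \eqref{eq:gen} we have $\LB_m \LB_n \subseteq \LB_{m+n}$, $z_j \in \LB_1$ and $z_j^* \in \LB_{-1}$. In particular, $\OP \subseteq \LB_0$.

The three sums in \eqref{eq:unit} allow us to decompose vector functionals by multiplying from the right.

\begin{lemma}\label{l:right}
Let $(w_j)_{j \in \inn{N}}$ be one of the families $(z_j)$, $(z_j^*)$ and $(v_j)$. There are constants $c_j > 0$ such that
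\[
\inn{\xi, a\xi} = \sum_{j=1}^N c_j \inn{\xi w_j, a \xi w_j} \qquad \text{for all } a,\xi \in \OG .
\]
In particular, $\|\xi w_j\|_2 \leq c_j^{-1/2}\|\xi\|_2$.
\end{lemma}
\begin{proof}
We have $\sum_j t_j w_j w_j^* = 1$ and $\theta(w_j^*) = s_j w_j^*$ for some $s_j,t_j > 0$. By \eqref{eq:mod}, $\inn{\xi w_j, a\xi w_j} = s_j h(\xi^* a \xi w_j w_j^*)$, so we may take $c_j := t_j/s_j$. The last claim follows by putting $a = 1$.
\end{proof}

\section{Spectral geometry of quantum projective spaces}

We recall the spectral triple of \cite{DD}, as presented in \cite[Section 3]{MK}. Let $\Lambda(\mathbb{C}^\ell)$ have the orthonormal basis $\{e_I\}_{I \subseteq \inn{\ell}}$, and let $\delta_{j,I}$ be $1$ if $j \in I$ and $0$ otherwise. Define operators $\varepsilon_j^q$, $j \in \inn{\ell}$, and $Q$ on $\Lambda(\mathbb{C}^\ell)$ by
\[
\varepsilon_j^q e_I := (1 - \delta_{j,I}) (-q)^{-\sharp(I \cap \inn{j})} e_{I \cup \{j\}}, \qquad
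Q e_I := q^{(M - \sharp I - \delta_{\ell,I})/2} e_I .
\]
A $*$-representation $\sigma$ of $\U{\ell}$ is given by
\[
\sigma(K_r) e_I := q^{(\delta_{r,I} - \delta_{r+1,I})/2} e_I, \qquad
\sigma(E_r) e_I := \delta_{r+1,I}(1 - \delta_{r,I})\, e_{(I \setminus \{r+1\}) \cup \{r\}} .
\]
The space $\Omega_M$ of \emph{twisted antiholomorphic forms} consists of all $\omega \in \OG \ot \Lambda(\mathbb{C}^\ell)$ such that, in Sweedler notation,
\begin{equation}\label{eq:forms}
(d_{K_\ell} \ot 1)\omega = (1 \ot Q)\omega \quad \text{and} \quad
\big(d_{\eta_{(1)}} \ot \sigma(\eta_{(2)})\big)\omega = \epsilon(\eta)\omega
\end{equation}
for all $\eta \in \U{\ell}$. It is stable under left multiplication by $\OP$, so $\CP$ acts on its closure $L^2(\Omega_M,h)$ in $L^2(SU_q(N)) \ot \Lambda(\mathbb{C}^\ell)$. In $\U{N}$, put $M_\ell := E_\ell$, $M_i := E_i M_{i+1} - q^{-1}M_{i+1}E_i$ for $i < \ell$, and $N_i := K_i \cdots K_\ell$. Then define
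\begin{equation}\label{eq:dirac}
\mathcal{D}_q := \sum_{i=1}^\ell \big( d_{N_i M_i^*} \ot \varepsilon_i^q + d_{M_i N_i} \ot (\varepsilon_i^q)^* \big) .
\end{equation}

\begin{theorem}[{\cite[Proposition 5.6 and Theorem 6.2]{DD}}]\label{t:dd}
The operator $\mathcal{D}_q$ preserves $\Omega_M$. The closure $D_q$ of its restriction to $\Omega_M$ is selfadjoint, and $(\OP, L^2(\Omega_M,h), D_q)$ is a unital spectral triple.
\end{theorem}

From now on, $L(x) = \|[D_q,x]\|$ for $x$ in the Lipschitz algebra $\LP$ of this spectral triple.

\subsection{Commutators}

We need only one matrix entry of the commutator.

\begin{lemma}\label{l:comm}
Let $x \in \OP$, $n \in \mathbb{Z}$ and $\xi \in \LB_n$. Then
\[
\|E_\ell(x)\xi\|_2 \leq q^{\ell-1} L(x) \|\xi\|_2 .
\]
\end{lemma}
\begin{proof}
Suppose first that $n = N - M$. Since $\sigma$ acts on $e_{\inn{\ell}}$ by the counit, $\xi \ot e_{\inn{\ell}}$ belongs to $\Omega_M$. The only term of \eqref{eq:dirac} leading from $e_{\inn{\ell}}$ to $e_{\inn{\ell-1}}$ is $d_{E_\ell K_\ell} \ot (\varepsilon_\ell^q)^*$. The coefficient of $e_{\inn{\ell-1}}$ in $[D_q,x](\xi \ot e_{\inn{\ell}})$ is therefore
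\[
(-q)^{1-\ell}\big( E_\ell K_\ell(x\xi) - x E_\ell K_\ell(\xi) \big) = (-q)^{1-\ell} E_\ell(x)\xi ,
\]
where we used \eqref{eq:leib} and $K_\ell(x) = x$. This proves the claim for $n = N-M$.

The claim for a given $n$ says that $\inn{\xi,a\xi} \geq 0$ for all $\xi \in \LB_n$, where $a := q^{2\ell-2}L(x)^2 - E_\ell(x)^*E_\ell(x)$. By Lemma \ref{l:right} for the family $(z_j)$ it passes from $n$ to $n-1$, and by the same lemma for $(z_j^*)$ it passes from $n$ to $n+1$.
\end{proof}

\subsection{Equivariance}

For $a,b \in \OG$, let $\varphi_{a,b}$ be the functional $c \mapsto \inn{a,cb}$ on $\CG$. For $x \in \CP$ we consider the slice
\[
x_{a,b} := (1 \ot \varphi_{a,b})\Delta(x) .
\]

\begin{lemma}\label{l:finite}
The maps $(\varphi_{a,b} \ot 1)\Delta$ and $(1 \ot \varphi_{a,b})\Delta$ on $\CG$ have finite rank. Moreover, $x_{a,b} \in \OP$ for every $x \in \CP$.
\end{lemma}
\begin{proof}
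By \eqref{eq:mod}, $\varphi_{a,b}(c) = \inn{a\theta^{-1}(b)^*, c}$ for $c \in \OG$. Hence $\varphi_{a,b}$ vanishes on all but finitely many $\mathcal{C}(\alpha)$, and so do the two maps. They thus have finite rank on $\OG$, and the second one preserves $\OP$. Both claims follow by continuity, since finite dimensional subspaces are closed.
\end{proof}

\begin{lemma}\label{l:slice}
For $x \in \LP$ we have $L(x_{a,b}) \leq \|a\|_2 \|b\|_2 L(x)$.
\end{lemma}
\begin{proof}
On $\OG \ot \Lambda(\mathbb{C}^\ell) \ot \OG$, consider the mutually inverse maps
\[
W(\xi \ot e \ot c) := \xi_{(1)} \ot e \ot \xi_{(2)}c, \qquad
W^{-1}(\xi \ot e \ot c) = \xi_{(1)} \ot e \ot S(\xi_{(2)})c .
\]
They preserve the inner product by the invariance of $h$. By \eqref{eq:inv}, they commute with $d_\eta \ot T \ot 1$ for all $\eta \in \U{N}$ and all operators $T$ on $\Lambda(\mathbb{C}^\ell)$. In view of \eqref{eq:forms} and \eqref{eq:dirac}, they therefore preserve $\Omega_M \ot \OG$ and commute with $\mathcal{D}_q \ot 1$. So $W$ extends to a unitary on the completion of $\Omega_M \ot \OG$. It satisfies $W(y \ot 1)W^{-1} = \Delta(y)$ for $y \in \OP$, since $\Delta$ is multiplicative, and hence for all $y \in \CP$.

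Given $\omega,\tau \in \Omega_M$, put $\tilde\omega := W^{-1}(\omega \ot a)$ and $\tilde\tau := W^{-1}(\tau \ot b)$. These vectors lie in the algebraic tensor product $\Omega_M \ot \OG$, and $\inn{\omega, x_{a,b}\tau} = \inn{\tilde\omega, (x \ot 1)\tilde\tau}$. Using this formula for the pairs $(D_q\omega,\tau)$ and $(\omega,D_q\tau)$, we obtain
\[
\begin{split}
\inn{\omega, [D_q,x_{a,b}]\tau}
&= \inn{(D_q \ot 1)\tilde\omega, (x \ot 1)\tilde\tau} - \inn{\tilde\omega, (x D_q \ot 1)\tilde\tau} \\
&= \inn{\tilde\omega, ([D_q,x] \ot 1)\tilde\tau} .
\end{split}
\]
The last expression has modulus at most $L(x)\|\omega\|_2\|a\|_2\|\tau\|_2\|b\|_2$.
\end{proof}

\section{Convergence to the counit}

A non-zero $\xi \in \OG$ defines the vector state $\psi_\xi := \|\xi\|_2^{-2}\varphi_{\xi,\xi}$ on $\CG$. Since $\epsilon(z_N^k) = 1$, the powers of $z_N$ are non-zero, and we put
\[
h_k := \psi_{z_N^k} \qquad \text{for } k \geq 0 .
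\]
In this section these states are evaluated on polynomials only.

\subsection{Pointwise convergence}

\begin{lemma}\label{l:limit}
For every $x \in \OP$ we have $\lim_{k \to \infty} h_k(x) = \epsilon(x)$.
\end{lemma}
\begin{proof}
Let $J$ be the left ideal of all $a \in \OG$ with $\|a z_N^k\|_2/\|z_N^k\|_2 \to 0$. By the Cauchy--Schwarz inequality, it suffices to show that $x - \epsilon(x) \in J$. Since
\[
xy - \epsilon(xy) = x(y - \epsilon(y)) + \epsilon(y)(x - \epsilon(x)),
\]
we may assume that $x = z_i z_j^*$, in which case $\epsilon(x) = \delta_{iN}\delta_{jN}$.

Let $j < N$ and let $w$ be $z_j$ or $z_j^*$. Then $w z_N^k = q^k z_N^k w$ by \eqref{eq:comm}, and right multiplication by $w$ is bounded by Lemma \ref{l:right}. Hence $w \in J$. It follows that $J$ contains $z_i z_j^*$ for all $i$, as well as $z_j z_N^* = q^{-1}z_N^* z_j$. Finally, $z_N z_N^* - 1 = -\sum_{j<N} z_j z_j^* \in J$.
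\end{proof}

\subsection{The distance between consecutive states}

The next lemma is the main point of the proof.

\begin{lemma}\label{l:key}
Let $r \in \inn{\ell}$ and let $n \geq 1$ be an integer. Suppose that $\xi \in \OG$ is non-zero with $F_r(\xi) = 0$ and $K_r(\xi) = q^{-n/2}\xi$. Then $\zeta := E_r(\xi)$ is non-zero and
\[
|\psi_\xi(x) - \psi_\zeta(x)| \leq q^{n-1/2}\, \frac{\|E_r(x)\xi\|_2}{\|\xi\|_2} \qquad \text{for all } x \in \OP .
\]
\end{lemma}
\begin{proof}
Put $[n] := (q^{-n} - q^n)/(q^{-1} - q) \geq q^{1-n}$. By \eqref{eq:sl2} we have $F_r(\zeta) = [n]\xi$, so $\|\zeta\|_2^2 = [n]\|\xi\|_2^2 > 0$ by \eqref{eq:adj}. Since $K_r(x) = x$, the Leibniz rule reads $E_r(x\xi) = q^{n/2}E_r(x)\xi + x\zeta$. Taking the inner product with $\zeta$ and using \eqref{eq:adj} again gives
\[
[n]\inn{\xi, x\xi} = q^{n/2}\inn{\zeta, E_r(x)\xi} + \inn{\zeta, x\zeta} .
\]
Dividing by $\|\zeta\|_2^2$, we conclude that
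\[
|\psi_\xi(x) - \psi_\zeta(x)| = q^{n/2}\frac{|\inn{\zeta, E_r(x)\xi}|}{\|\zeta\|_2^2}
\leq \frac{q^{n/2}}{[n]^{1/2}} \cdot \frac{\|E_r(x)\xi\|_2}{\|\xi\|_2} ,
\]
and $q^{n/2}[n]^{-1/2} \leq q^{n-1/2}$.
\end{proof}

\begin{prop}\label{p:step}
Let $k \geq 0$ and put $C_k := q^{k+\ell-1/2}/(1-q)$. For all $x \in \OP$,
\[
|h_k(x) - h_{k+1}(x)| \leq q^{k+\ell-1/2} L(x) \qquad \text{and} \qquad |h_k(x) - \epsilon(x)| \leq C_k L(x) .
\]
\end{prop}
\begin{proof}
Put $\xi_i := z_N^k v_i$ for $i \in \inn{N}$. We apply Lemma \ref{l:key} to $\xi_N, \xi_{N-1}, \ldots, \xi_2$ in turn.

The vector $\xi_N = z_N^{k+1}$ lies in $\LB_{k+1}$ and is annihilated by $F_\ell$. By \eqref{eq:leib}, \eqref{eq:gen} and \eqref{eq:comm}, $E_\ell(\xi_N)$ is a linear combination of the elements $z_N^j v_\ell z_N^{k-j} = q^{k-j}\xi_\ell$, so it is a multiple of $\xi_\ell$. Lemma \ref{l:key} with $r = \ell$ and $n = k+1$, followed by Lemma \ref{l:comm}, shows that $\xi_\ell \neq 0$ and
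\begin{equation}\label{eq:top}
|h_{k+1}(x) - \psi_{\xi_\ell}(x)| \leq q^{k+1/2} \cdot q^{\ell-1}L(x) .
\end{equation}

For $r < \ell$, the operators $E_r$, $F_r$ and $K_r$ commute with left multiplication by $z_N^k \in \LB_k$. So \eqref{eq:gen} gives
\[
F_r(\xi_{r+1}) = 0, \qquad K_r(\xi_{r+1}) = q^{-1/2}\xi_{r+1}, \qquad E_r(\xi_{r+1}) = -q^{-1}\xi_r .
\]
Since $E_r(x) = 0$, Lemma \ref{l:key} with $n = 1$ shows that $\xi_{\ell-1},\ldots,\xi_1$ are non-zero and that $\psi_{\xi_\ell}(x) = \cdots = \psi_{\xi_1}(x)$.

By Lemma \ref{l:right} for the family $(v_j)$, the state $h_k$ is a convex combination of $\psi_{\xi_1},\ldots,\psi_{\xi_N}$. Hence $h_k(x)$ lies on the segment from $\psi_{\xi_\ell}(x)$ to $\psi_{\xi_N}(x) = h_{k+1}(x)$, and the first inequality follows from \eqref{eq:top}. Summing it over $k, k+1, \ldots$ and using Lemma \ref{l:limit} gives the second.
\end{proof}

\section{Finite dimensional approximations and the main theorem}

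For $k \geq 0$, define
\[
\beta_k := (h_k \ot 1)\Delta : \CP \to \CG .
\]
This map is bounded, and it has finite rank by Lemma \ref{l:finite}. Note that $\beta_0(x) = h(x)1$.

\begin{prop}\label{p:approx}
For all $x \in \LP$ and $k \geq 0$ we have $\|x - \beta_k(x)\| \leq C_k L(x)$.
\end{prop}
\begin{proof}
Let $a,b \in \OG$ with $\|a\|_2, \|b\|_2 \leq 1$. By Lemmas \ref{l:finite} and \ref{l:slice}, the slice $x_{a,b}$ belongs to $\OP$ and $L(x_{a,b}) \leq L(x)$. Since $x = (\epsilon \ot 1)\Delta(x)$, Proposition \ref{p:step} gives
\[
\big|\inn{a, (x - \beta_k(x))b}\big| = \big|\epsilon(x_{a,b}) - h_k(x_{a,b})\big| \leq C_k L(x) .
\]
The supremum of the left hand side over $a$ and $b$ is $\|x - \beta_k(x)\|$, because $\CG$ acts faithfully on $L^2(SU_q(N))$.
\end{proof}

\begin{theorem}[Mikkelsen--Kaad]\label{t:main}
For all $q \in (0,1)$, $\ell \geq 1$ and $M \in \mathbb{Z}$, the triple $\big(\LP, L^2(\Omega_M,h), D_q\big)$ is a spectral metric space.
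\end{theorem}
\begin{proof}
We conclude by Rieffel's argument from \cite[Theorem 1.8]{Rie98}. Put
\[
B := \big\{ x \in \LP \mid L(x) \leq 1, \ h(x) = 0 \big\} .
\]
Adding a scalar to $x$ changes neither $L(x)$ nor $\mu(x) - \nu(x)$, so $\mk(\mu,\nu) = \sup_{x \in B}|\mu(x) - \nu(x)|$ for all states $\mu$ and $\nu$. By Proposition \ref{p:approx} with $k = 0$, the set $B$ is bounded, and in particular $\mk$ is finite. By the same proposition, every point of $B$ lies within $C_k$ of $\beta_k(B)$, which is a bounded subset of a finite dimensional space. As $C_k \to 0$, the set $B$ is totally bounded.

States have norm one, so a net of states converges uniformly on the totally bounded set $B$ if and only if it converges pointwise on $B$. The span of $B \cup \{1\}$ is the dense subspace $\LP$ of $\CP$. Hence a net of states converges to a state with respect to $\mk$ if and only if it does so in the weak-$*$ topology.
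\end{proof}

\end{document}
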